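# Finite Pierce and Engel expansions have length $O(n^{1/4+\varepsilon})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the iterations $a\mapsto n \bmod a$ and $a\mapsto(-n)\bmod a$ reach $0$ in $O_\varepsilon(n^{1/4+\varepsilon})$ steps. Equivalently, this bounds the lengths of the Pierce and Engel expansions of every fraction with denominator $n$. The previous exponents were $19/59$ for Pierce expansions (Chase and Pandey) and $1/3$ for Engel expansions (Erdős and Shallit). The proof extends a differencing argument of Kovač from two consecutive terms to long blocks of terms.

## 1. Introduction

Fix integers $1\le a_0<n$ and a sign $\sigma\in\{1,-1\}$. While $a_j>0$, let $a_{j+1}\in\{0,\dots,a_j-1\}$ be the residue of $\sigma n$ modulo $a_j$. Let $L$ be the index with $a_L=0$. We call $a_0>a_1>\dots>a_{L-1}$ an *orbit*. We have

$$a_jb_j=n-\sigma a_{j+1}\qquad(0\le j<L),\tag{1}$$

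where $b_j=\lfloor n/a_j\rfloor$ if $\sigma=1$ and $b_j=\lceil n/a_j\rceil$ if $\sigma=-1$. Hence

$$\frac{a_0}{n}=\frac1{b_0}+\frac{-\sigma}{b_0b_1}+\dots+\frac{(-\sigma)^{L-1}}{b_0b_1\cdots b_{L-1}}.$$

This is the *Pierce expansion* of $a_0/n$ if $\sigma=1$, and its *Engel expansion* if $\sigma=-1$. Let $P(n)$ and $E(n)$ be the respective maxima of $L$ over $a_0$. The problem of estimating these lengths goes back to Erdős, Rényi and Szüsz [ERS] and to Shallit [S].

### Previous results

- Shallit [S] proved $P(n)\ll n^{1/2}$.
- Erdős and Shallit [ES] proved in 1991 that $P(n),E(n)\ll_\varepsilon n^{1/3+\varepsilon}$. They also showed that $P(n)\gg\log n$ for infinitely many $n$.
- Chase and Pandey [CP] used exponential sums to prove $P(n)\ll_\varepsilon n^{19/59+\varepsilon}$, where $19/59=1/3-2/177=0.3220\ldots$. They also showed that $P(n)\gg \log n/\log\log n$ for all large $n$.

To my knowledge these are the best previous upper bounds. See [BV, BGJK] for recent accounts.

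### New results

**Theorem 1.** *For every $\varepsilon>0$,*
$$P(n)\ll_\varepsilon n^{1/4+\varepsilon}\qquad\text{and}\qquad E(n)\ll_\varepsilon n^{1/4+\varepsilon}.$$

This follows from a bound that holds in every short interval.

**Theorem 2.** *Let $1\le A\le n$ be an integer, and write $A=n^\alpha$. Every orbit has $O_\varepsilon(n^\varepsilon)$ terms in $[A,\,A+n^{\alpha^2}]$. The implied constant depends only on $\varepsilon>0$.*

*Proof of Theorem 1 from Theorem 2.* The integers in $[A,\min(2A,n)]$ are covered by $O(n^{\alpha-\alpha^2})$ intervals $[A',A'+n^{\alpha^2}]$, where $A'$ is an integer in $[A,n]$. Theorem 2 applies to each of these, since $A'=n^{\alpha'}$ with $\alpha'\ge\alpha$. Thus

$$\#\{j:A\le a_j\le 2A\}\ll_\varepsilon n^{\alpha(1-\alpha)+\varepsilon}.\tag{2}$$

Now use $\alpha(1-\alpha)\le 1/4$ and sum over the $O(\log n)$ powers of two $A\le n$. ∎

The Erdős–Shallit argument gives the exponent $\min(\alpha/2,1-\alpha)$ in (2). Our exponent is smaller for every $1/2<\alpha<1$.

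Theorem 1 does not determine the true order of $P(n)$ or $E(n)$. In particular, whether they are $O_\varepsilon(n^\varepsilon)$ remains open. The proof uses compactness, and I do not compute the implied constants.

### The method

The starting point is Kovač's theorem on best Egyptian underapproximations [K]. His key lemma shows that two consecutive values of a certain fractional-linear function cannot both lie just above an integer, because their difference is far from every integer. This yields a uniform local loss, which he then iterates.

The same configuration appears here. If a step is slow, meaning $a_j-a_{j+1}\le\delta a_j$, then (1) puts $n/a_j$ within $\delta$ of an integer. We want to show that this cannot persist for many consecutive $j$.

The nodes $a_j$ are irregularly spaced, so we replace the difference by an interpolation determinant in the style of Bombieri and Pila [BP]. The determinant uses powers of both $a_j$ and $b_j$, balanced as in work on divisors in residue classes and short intervals [L, CJ, CHN]. That balancing is the source of the exponent $\alpha^2$.

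The new difficulty is that the $a_j$ do not divide a common number of size about $n$. We therefore treat a block of $r$ consecutive pairs $(a_j,b_j)$ as one point of $\mathbb C^{2r}$. After rescaling, the equations (1) inside the block tend to $x_iy_i=1$. Only the last equation is unavailable, because it involves a term outside the block.

If the blocks fill out a variety of large dimension, the missing equation costs little. If the dimension is small, a theorem of Heath-Brown type bounds the degree independently of $r$. Some term is then an affine function of the preceding ones, and this supplies the missing equation for a shorter block.

## 2. Tools

All varieties are complex. The degree of an affine variety is the degree of its projective closure. Let $Z\subset\mathbb C^N$ be irreducible, of dimension $m\ge1$ and degree $\Delta$. We use three known results.

**(T1) Bézout's theorem.** If $F$ has degree at most $D$ and does not vanish identically on $Z$, then $Z\cap\{F=0\}$ is a union of at most $D\Delta$ irreducible varieties of dimension $m-1$, each of degree at most $D\Delta$.

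**(T2) Linear span** [Ha, Corollary 18.12]. The variety $Z$ lies in an affine subspace of dimension at most $m+\Delta-1$.

**(T3) Covering integer points.** For $\eta>0$ and $X\ge 2$, the points of $Z\cap\mathbb Z^N\cap[-X,X]^N$ lie on
$$O_{N,\Delta,\eta}\big(X^{(m+1)\Delta^{-1/m}+\eta}\big)$$
hypersurfaces of degree $O_{N,\Delta,\eta}(1)$, none of which contains $Z$.

Result (T3) is due to Heath-Brown [HB] for hypersurfaces and was extended by Broberg [Br]. The uniform statement above follows from Binyamini and Novikov [BN, Theorem 6], applied to the projective closure of $Z$.

We also use basic facts about Hilbert–Samuel functions and standard monomials [Ei, Chapters 12 and 15], and one crude estimate.

**Lemma 3.** *For $1\le A\le n$, an orbit has $O((n/A)\log n)$ terms that are at least $A$.*

*Proof.* The corresponding $b_j$ are nondecreasing and lie in $[1,n/A+1]$. If $b_j=b_{j+1}=b$, then (1) gives
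$$b(a_j-a_{j+1})=-\sigma(a_{j+1}-a_{j+2}).$$
This forces $\sigma=-1$. Then $b=\lceil n/a_j\rceil\ge2$, so the gap between consecutive terms at least doubles. Each value $b$ therefore occurs $O(\log n)$ times. ∎

## 3. The determinant

Use coordinates $x_0,\dots,x_{r-1},y_0,\dots,y_{r-1}$ on $\mathbb C^{2r}$. Convergence of polynomials of bounded degree means convergence of their coefficients.

Given a sequence of varieties $Z_n\subset\mathbb C^{2r}$, call an index $i$ *hyperbolic* if there are polynomials of degree at most $2$ that vanish on $Z_n$ and converge to $x_iy_i-1$.

**Proposition 4.** *Fix integers $r,m\ge1$ and reals $0<\alpha<1$ and $\kappa>0$. Let $n$ run through an infinite set of positive integers, and put*
$$\beta=1-\alpha,\qquad \lambda=\alpha\beta+\kappa,\qquad\delta=n^{-\lambda}.$$
*Let $A=n^{\alpha+o(1)}$ and $B=n^{\beta+o(1)}$ be positive reals. Let $Z_n\subset\mathbb C^{2r}$ be irreducible of dimension $m$, and let $\Omega_n\subset Z_n$ be a nonempty set whose points satisfy*

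$$Ax_i\in\mathbb Z,\quad By_i\in\mathbb Z,\quad |x_i-1|\le2\delta,\quad |y_i-1|\le 2\delta\qquad(0\le i<r).\tag{3}$$

*Assume one of the following.*

*(a) All the indices $0,\dots,r-1$ are hyperbolic.*

*(b) The indices $0,\dots,r-2$ are hyperbolic, and $m>2/\kappa$.*

*Then there is $D$ such that, for infinitely many $n$, some polynomial of degree at most $D$ vanishes on $\Omega_n$ but not identically on $Z_n$.*

*Proof.* Let $R=\mathbb C[x,y]$, and let $\mathfrak m$ be the ideal of the point $\mathbf 1=(1,\dots,1)$. Let $I(Z_n)$ be the ideal of $Z_n$.

**Step 1: a limit ideal.** Let $R_D$ be the space of polynomials of degree at most $D$. By compactness of Grassmannians and a diagonal argument, we may pass to a subsequence along which, for every $D$, the subspaces $I(Z_n)\cap R_D$ converge to a subspace $I_D\subset R_D$.

We have $I_D\subset I_{D+1}$ and $R_{D'}I_D\subset I_{D+D'}$. Thus $I=\bigcup_D I_D$ is an ideal. It has two properties.

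- **(L1)** Every element of $I$ is a limit of polynomials $f_n\in I(Z_n)$ of bounded degree.
- **(L2)** Every subsequential limit of polynomials $f_n\in I(Z_n)$ of bounded degree lies in $I$.

By (L2), $x_iy_i-1\in I$ for every hyperbolic $i$. By (L1), every subsequential limit of points of $Z_n$ lies in the zero set $V(I)$. In particular $\mathbf 1\in V(I)$.

Let $t$ be the dimension of $V(I)$ at $\mathbf 1$. We claim that

$$t\ge m.\tag{4}$$

Choose an affine subspace $\Lambda$ of codimension $t$ through $\mathbf 1$ such that $\mathbf 1$ is isolated in $\Lambda\cap V(I)$. Choose a small Euclidean sphere centred at $\mathbf 1$ that misses $\Lambda\cap V(I)$. Take $p_n\in\Omega_n$, and let $\Lambda_n$ be the translate of $\Lambda$ through $p_n$.

If $t<m$, then $Z_n\cap\Lambda_n$ has an irreducible component of positive dimension through $p_n$. Such a component is connected and unbounded. Since $p_n\to\mathbf 1$, it meets the sphere for large $n$. A subsequential limit of these intersection points lies on the sphere and in $\Lambda\cap V(I)$, a contradiction. This proves (4).

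**Step 2: a local monomial basis.** Put $z_i=x_i-1$ for $0\le i<r$. In case (b), add the variable $z_r=y_{r-1}-1$, and call $z_{r-1}$ and $z_r$ *exceptional*. In case (a) no variable is exceptional. Let $q\in\{0,2\}$ be the number of exceptional variables.

For hyperbolic $i$ we have $y_i-1\equiv-y_iz_i\pmod I$. Hence the $z_i$ generate $\mathfrak m$ modulo $I$, and the graded ring
$$\bigoplus_{d\ge0}(I+\mathfrak m^d)/(I+\mathfrak m^{d+1})$$
is a quotient of a polynomial ring in the $z_i$ by a homogeneous ideal.

Let $\Gamma$ be the set of exponents of its standard monomials for some monomial order. This set is closed under decreasing coordinates. Write $|e|=\sum_i e_i$ and
$$\Gamma_d=\{e\in\Gamma:|e|\le d\},\qquad \ell(d)=|\Gamma_d|.$$
The $z^e$ with $e\in\Gamma_d$ form a basis of $R/(I+\mathfrak m^{d+1})$. By the Hilbert–Samuel theorem, $\ell(d)\sim\mu d^t$ for some $\mu>0$.

Put
$$k=\ell(d),\qquad W=\sum_{e\in\Gamma_d}|e|,\qquad U=\sum_{i=0}^{d-1}\ell(i)=dk-W.$$
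As $d\to\infty$, we have $U\sim\mu d^{t+1}/(t+1)$ and $W\sim t\mu d^{t+1}/(t+1)$. So $U/W\to1/t$ and $k/W\to0$. In both cases (a) and (b), inequality (4) gives $q/t<\kappa$. We can therefore fix $d$ so large that

$$rk+qU<\kappa W.\tag{5}$$

Subtracting $s$ from the $i$th coordinate injects $\{e\in\Gamma_d:e_i\ge s\}$ into $\Gamma_{d-s}$. Summing over $1\le s\le d$ gives, for every $i$,

$$\sum_{e\in\Gamma_d}e_i\le U.\tag{6}$$

**Step 3: independent monomials of small weight.** Give the monomial $x^uy^v$ the weight $\alpha|u|+\beta|v|$. For $e\in\Gamma_d$ put
$$g_e=z^e\prod_{i\text{ not exceptional}}y_i^{\lceil\alpha e_i\rceil}.$$
Then $g_e\equiv z^e\pmod{\mathfrak m^{|e|+1}}$. The $g_e$ are linearly independent modulo $I$, since the terms with least $|e|$ in a relation would give a relation among the standard monomials.

Suppose $i$ is not exceptional. Modulo $x_iy_i-1\in I$, the factor $(x_i-1)^{e_i}y_i^{\lceil\alpha e_i\rceil}$ is a linear combination of powers $x_i^u$ with $u\le\beta e_i$ and powers $y_i^v$ with $v\le\alpha e_i+1$. Each of these has weight at most $\alpha\beta e_i+1$.

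An exceptional factor $z_i^{e_i}$ is a combination of monomials of weight at most $e_i$. So, modulo $I$, the polynomial $g_e$ is a combination of monomials of weight at most
$$\alpha\beta|e|+r+\sum_{i\text{ exceptional}}e_i.$$

Expand the nonzero exterior product of the $g_e$ in $\bigwedge^k(R/I)$, taken over $\mathbb C$. Some term is nonzero. We can thus choose one monomial $f_e$ from each combination so that the $f_e$ are linearly independent modulo $I$. By (6) and (5), their total weight $w$ satisfies

$$w\le\alpha\beta W+rk+qU<\lambda W.\tag{7}$$

The $f_e$ do not depend on $n$.

**Step 4: the determinant vanishes.** For $p_1,\dots,p_k\in\Omega_n$ put
$$\mathcal D=\det\big(f_e(p_j)\big)_{e\in\Gamma_d,\ 1\le j\le k}.$$
If $f_e=x^uy^v$, multiplying its row by $A^{|u|}B^{|v|}$ makes that row integral. Hence

$$\mathcal D=0\qquad\text{or}\qquad|\mathcal D|\ge n^{-w-o(1)}.\tag{8}$$

For an upper bound, choose $\psi_1,\dots,\psi_b\in I$ that, together with the $z^e$ for $e\in\Gamma_d$, form a basis of $R/\mathfrak m^{d+1}$. By (L1), choose $\psi_{i,n}\in I(Z_n)$ of bounded degree converging to $\psi_i$. For large $n$, replacing the $\psi_i$ by the $\psi_{i,n}$ still gives a basis, and the change-of-basis matrices tend to the identity. Therefore
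$$f_e=\sum_{e'\in\Gamma_d}c_{e,e',n}\,z^{e'}+\sum_i c'_{e,i,n}\,\psi_{i,n}+\varphi_{e,n}.$$
Here the scalars are bounded, and $\varphi_{e,n}\in\mathfrak m^{d+1}$ has bounded degree and bounded coefficients. By (3), uniformly for $p\in\Omega_n$,
$$f_e(p)=\sum_{e'\in\Gamma_d}c_{e,e',n}\,z^{e'}(p)+O(\delta^{d+1}),\qquad z^{e'}(p)=O(\delta^{|e'|}).$$

Expand $\mathcal D$ multilinearly in its $k$ rows. A nonzero term uses each of the $k$ rows $(z^{e'}(p_j))_j$ at most once. Each unused row is replaced by an error row of size $O(\delta^{d+1})$, and $d+1>|e'|$. It follows that
$$|\mathcal D|\ll\delta^W=n^{-\lambda W}.$$
By (7) and (8), once $n$ is large we have $\mathcal D=0$ for all choices of $p_1,\dots,p_k$.

Consequently some $F_n=\sum_e\tau_{e,n}f_e$ with $\max_e|\tau_{e,n}|=1$ vanishes on $\Omega_n$. If $F_n\in I(Z_n)$ for infinitely many $n$, then (L2) would give a nontrivial relation among the $f_e$ modulo $I$. So $F_n\notin I(Z_n)$ for all large $n$ in our subsequence. The degrees of the $F_n$ are bounded, as required. ∎

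## 4. Proof of Theorem 2

Suppose the theorem is false. An orbit has fewer than $n$ terms, so there are $\kappa>0$ and infinitely many $n$ for which some orbit has at least $n^{3\kappa}$ terms in an interval
$$[A,\,A+n^{\alpha_n^2}],\qquad A=n^{\alpha_n}.$$
Pass to a subsequence on which $\sigma$ is fixed and $\alpha_n\to\alpha$. Counting the integers in the interval gives $\alpha>0$, and Lemma 3 gives $\alpha<1$. Define $\beta$, $\lambda$ and $\delta$ as in Proposition 4.

We have $A\delta=n^{\alpha^2-\kappa+o(1)}$. Split the interval into $n^{\kappa+o(1)}$ pieces of length at most $A\delta$. Choose a piece containing the most terms, and rename its smallest term $A$. Then still $A=n^{\alpha+o(1)}$, and at least $n^{2\kappa-o(1)}$ consecutive terms lie in $[A,A(1+\delta)]$.

Put $B=n/A-\sigma=n^{\beta+o(1)}$. Equation (1) becomes

$$\frac{a_j}{A}\cdot\frac{b_j}{B}=1-\frac{\sigma}{B}\Big(\frac{a_{j+1}}A-1\Big).\tag{9}$$

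### Constants and blocks

Put
$$M=\lceil2/\kappa\rceil,\qquad \theta=\frac{\kappa}{M+1}.$$
Choose a positive integer $\Delta_0$ with $(M+1)\Delta_0^{-1/M}\le\theta/2$. Then put
$$s=M+\Delta_0,\qquad h=\lceil2s/\beta\rceil,\qquad r=s(h+1).$$
All these constants are independent of $n$. Note that $M$ and $\Delta_0$ are chosen before $r$.

Whenever $a_j,\dots,a_{j+r}$ all lie in $[A,A(1+\delta)]$, define a *block* in $\mathbb C^{2r}$ by
$$x_i=a_{j+i}/A,\qquad y_i=b_{j+i}/B\qquad(0\le i<r).$$
For large $n$ there are at least $n^\kappa$ blocks, and their $x_0$-coordinates are distinct. By (9), every block satisfies (3) and

$$x_iy_i-1+\frac\sigma B(x_{i+1}-1)=0\qquad(0\le i\le r-2).\tag{10}$$

### A minimal family of varieties

Put $c(m)=\theta\min(m+1,M+1)$. A *carrier of dimension $m$* consists of an infinite subset of our integers $n$, together with irreducible varieties $Z_n\subset\mathbb C^{2r}$ of dimension $m$ and of one fixed degree, such that $Z_n$ contains at least $n^{c(m)-o(1)}$ blocks.

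The whole space gives a carrier, since $c(m)\le\kappa$. No carrier has dimension $0$, since $c(0)>0$. Fix a carrier of least dimension $m\ge1$, and from now on restrict $n$ to its index set. Let $\Delta$ be its degree, and let $\Omega_n$ be the set of blocks on $Z_n$.

Minimality has the following consequence.

> $(\ast)$ For each fixed $D$ and all large $n$, every polynomial of degree at most $D$ that vanishes on $\Omega_n$ vanishes identically on $Z_n$.

Indeed, otherwise (T1) would cover $\Omega_n$, for infinitely many $n$, by boundedly many irreducible varieties of dimension $m-1$ and bounded degree. Choose one containing the most blocks, and pass to a subsequence on which its degree is fixed. Since $c(m-1)\le c(m)$, this would be a carrier of dimension $m-1$.

In particular, for large $n$ the equations (10) hold on $Z_n$. Since $B\to\infty$, the indices $0,\dots,r-2$ are hyperbolic.

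### The dimension and degree are bounded

If $m>M$, then Proposition 4(b) contradicts $(\ast)$. Hence $m\le M$.

Suppose that $\Delta>\Delta_0$. Then
$$(m+1)\Delta^{-1/m}\le(M+1)\Delta_0^{-1/M}\le\theta/2.$$
The linear map $(x,y)\mapsto(Ax,By)$ preserves dimension and degree. It sends blocks to integer points with coordinates in $[1,n]$.

Apply (T3) with $X=n$ and $\eta=\theta/2$, and then apply (T1). This covers $\Omega_n$ by $O(n^\theta)$ irreducible varieties of dimension $m-1$ and bounded degree. Since $m\le M$, one of them contains at least
$$n^{c(m)-\theta-o(1)}=n^{c(m-1)-o(1)}$$
blocks. Passing to a subsequence gives a carrier of dimension $m-1$, a contradiction. Hence $\Delta\le\Delta_0$.

### A linear relation with controlled coefficients

For $0\le i<r$, let $v_i$ be the restriction of $A(x_i-1)$ to $\Omega_n$. Its values are integers in $[0,n]$. By (T2), these functions span a space of dimension at most $m+\Delta\le s$. Also $v_0\ne0$ for large $n$, because the blocks have distinct $x_0$-coordinates.

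The $r=s(h+1)$ numbers $\dim\operatorname{span}(v_0,\dots,v_i)$ are nondecreasing and lie in $\{1,\dots,s\}$. So the span is the same for $h+1$ consecutive indices $i=i_0,\dots,i_0+h$. Let $\nu$ be its dimension. Choose $\nu$ points of $\Omega_n$ such that evaluation at these points is injective on this span.

For $i_0\le i\le i_0+h$, let $V_i$ be the largest absolute value of a determinant formed by evaluating $\nu$ of the functions $v_0,\dots,v_i$ at the chosen points. These determinants are integers, so
$$1\le V_{i_0}\le\dots\le V_{i_0+h}\le s!\,n^s.$$
Hence some $\rho$ with $i_0<\rho\le i_0+h$ satisfies
$$V_\rho/V_{\rho-1}\le(s!\,n^s)^{1/h}\ll n^{\beta/2}.$$

Express $v_\rho$ in a basis that attains $V_{\rho-1}$. By Cramer's rule, the coefficients are at most $V_\rho/V_{\rho-1}$ in absolute value. Thus, on $\Omega_n$,

$$x_\rho-1=\sum_{i<\rho}\gamma_{i,n}(x_i-1),\qquad|\gamma_{i,n}|\ll n^{\beta/2}.\tag{11}$$

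Here $1\le\rho\le r-1$. Pass to a subsequence on which $\rho$ is fixed.

### The contradiction

Substitute (11) into (10) with $i=\rho-1$. This gives

$$x_{\rho-1}y_{\rho-1}-1+\sigma\sum_{i<\rho}\frac{\gamma_{i,n}}B(x_i-1)=0\tag{12}$$

on $\Omega_n$. By $(\ast)$, it holds on $Z_n$ for large $n$. Moreover $\gamma_{i,n}/B\to0$.

Let $\pi:\mathbb C^{2r}\to\mathbb C^{2\rho}$ keep the coordinates $x_i,y_i$ with $i<\rho$, and let $Z_n'$ be the Zariski closure of $\pi(Z_n)$. It is irreducible. It has positive dimension, because $x_0$ is not constant on it. Pass to a subsequence on which this dimension is fixed.

The equations (10) with $i\le\rho-2$, and the equation (12), involve only the retained coordinates. They therefore hold on $Z_n'$. So *all* the indices $0,\dots,\rho-1$ are hyperbolic for $Z_n'$.

By Proposition 4(a), for infinitely many $n$ there is a polynomial $F_n$ of bounded degree that vanishes on $\pi(\Omega_n)$ but not identically on $Z_n'$. Then $F_n\circ\pi$ vanishes on $\Omega_n$ but not identically on $Z_n$. This contradicts $(\ast)$ and proves Theorem 2, and with it Theorem 1. ∎
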